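\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sA}{\mathcal A}
\newcommand{\sE}{\mathcal E}
\newcommand{\sH}{\mathcal H}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[The Schwarz lemma and families of $K3$ surfaces]
{The Schwarz lemma and modularity of families of $K3$ surfaces
at the Arakelov--Yau bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $f:X\to C$ be a semi-stable family of complex $K3$ surfaces over a
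curve. Thus $X$ and $C$ are smooth and projective, the general fibre is a
$K3$ surface, and every fibre is reduced with normal crossings. Let
$S\subset C$ be the set of \emph{cusps}, the points around which the
monodromy of $R^2f_*\Z$ has infinite order. We assume throughout that
$S\neq\emptyset$. By Jost and Zuo \cite{JZ},
\begin{equation}\tag{I}\label{I}
\deg f_*\omega_{X/C}\le \deg\Omega^1_C(\log S).
\end{equation}
For families with vanishing iterated Kodaira--Spencer map the bound improves to
\begin{equation}\tag{II}\label{II}
\deg f_*\omega_{X/C}\le \tfrac12\deg\Omega^1_C(\log S).
\end{equation}
Sun, Tan and Zuo \cite{STZ} discovered that equality in either bound forces
the family to be modular. This note gives a short proof of their results and
corrects one point in the statement of the main one.

A \emph{Nikulin involution} of a $K3$ surface is an involution fixing the
holomorphic $2$-form. It has eight fixed points, and the minimal resolution
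of the quotient, called here the \emph{resolved quotient}, is again a $K3$
surface. For an abelian surface $A$, or a family of them with zero section,
$\Km(A)$ denotes the minimal resolution of $A/\pm1$. We write $T(\cdot)$ for
the transcendental lattice and $\sH$ for the upper half plane.

\begin{theorem}\label{main}
Suppose that \eqref{I} is an equality.

{\bf a)} Every smooth fibre has Picard number at least $19$, with equality
for all but countably many fibres.

{\bf b)} There are a finite \'etale cover $\sigma:C'\to C$ and a family of
elliptic curves $E$ over $Y'=C'\setminus\sigma^{-1}S$, with projective
monodromy $\tau:\pi_1(Y')\to PSL_2(\Z)$, whose period map induces an
isomorphism
$$Y'\simeq\sH/\tau\pi_1(Y').$$

{\bf c)} Over a dense Zariski open set $C^0\subset Y'$, the pull-back of $X$
has a global Nikulin involution whose resolved quotient $Z\to C^0$ is a
family of Kummer surfaces. More precisely, there is a family of abelian
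surfaces $A\to Y'$, isogenous to $E\times_{Y'}E$, with $Z_t\simeq\Km(A_t)$
for all $t\in C^0$.

{\bf d)} Let $Y''\to Y'$ be the smallest \'etale cover trivializing $A[2]$.
Over the preimage of $C^0$ in $Y''$, the families $Z$ and $\Km(A)$ are
isomorphic. The completed cover $C''\to C'$ has ramification index at most
$2$ at the cusps, and is \'etale if the local monodromies of $R^2f_*\Z$ are
trivial modulo $2$.
\end{theorem}

\begin{theorem}\label{second}
Suppose that the iterated Kodaira--Spencer map vanishes and that \eqref{II}
is an equality. Then every smooth fibre has Picard number at least $18$.
There are a finite \'etale cover $\sigma:C'\to C$ and a representation
$\tau:\pi_1(Y')\to SL_2(\Z)$, where $Y'=C'\setminus\sigma^{-1}S$, such that
$Y'\simeq\sH/\tau\pi_1(Y')$ and the monodromy of $R^2f_*\Q$ on $Y'$ is
$(\Q^2\otimes\tau)\oplus\Q^{18}$, with trivial action on $\Q^2$ and $\Q^{18}$.
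\end{theorem}

Since $Y''\to Y'$ is \'etale, the uniformization in b) persists on $Y''$.
So every conclusion of \cite[Theorem 0.1]{STZ} holds on the cover $C''\to C$,
which is \'etale over $C\setminus S$. In \cite{STZ} the cover is asserted to
be \'etale over $S$ as well. We obtain this for all the conclusions except
the isomorphism of \emph{families} in d), and for that conclusion the
assertion is false.

\begin{proposition}\label{example}
There is a semi-stable family of $K3$ surfaces $X\to\PP^1$, with four cusps
and equality in \eqref{I}, with the following property. For no dense Zariski
open set $C^0\subset\PP^1$ and no Nikulin involution of $X$ over $C^0$ is the
resolved quotient isomorphic to $\Km(B)$ for a family of abelian surfaces
$B\to C^0$.
\end{proposition}

As $\PP^1$ has no nontrivial \'etale cover, the ramification allowed in d)
cannot be avoided. The point is that monodromy may permute the eight
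exceptional curves of $Z_t$. Just before \cite[Lemma 4.9]{STZ} these curves
are taken to be restrictions of eight global divisors.

\begin{remark}
i) Our proof rests on two observations. First, the classical Schwarz lemma
determines the period map outright: it is $e+zu+z^2\bar e$. This formula
replaces the splitting of Higgs bundles, the descent through $\bar\Q$ and the
appeal to Simpson's uniformization in \cite{STZ}. Second, the monodromy group
acts on $H^1$ of the abelian surface attached to \emph{one} fibre, and this
action defines both $A$ and $E$. There is then no need to follow ample classes
or sixteen nodal curves through the family, or to classify endomorphism
algebras.

ii) From \cite{STZ} we keep the use of a cusp to obtain rationality, and the
use of Morrison's theorem. The link between Arakelov inequalities and Schwarz
lemmas is well known, see \cite{Y,JZ,STZ}, and the coordinates of Section 1
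are the classical bounded realization of a domain of type IV. Viehweg and Zuo
\cite{VZ1,VZ2} treat the case of equality for other families by Higgs
bundles. Filip \cite{F} describes it for variations of Hodge structure of
$K3$ type, and \cite{MV,HLZ} relate it to Kobayashi geodesics. The linear
algebra of Section 3 is in the spirit of \cite{Do,Sh}. Lemma \ref{spread} is
a variant of a result of Doran, Harder, Novoseltsev and Thompson
\cite[Proposition 2.11]{DHNT}. They also observed, for lattice polarized
families, that undoing the Kummer construction may require a cover
\cite[Section 4.3]{DHNT}. The effect of the $2$-torsion on the local monodromy
of Kummer families was noted by Livn\'e and Yui \cite{LY}.
\end{remark}

Besides basic facts on abelian varieties, we use the following classical
results.

\smallskip\noindent
{\bf (F1)} The local monodromies of $R^2f_*\Z$ are unipotent, and the
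variation of Hodge structure extends over $C\setminus S$. The degree of
$f_*\omega_{X/C}$ is the integral over $C\setminus S$ of the Chern form of
the Hodge metric on $H^{2,0}$. The corresponding formula holds for
semi-stable elliptic surfaces \cite{Sch,Zu}.

\smallskip\noindent
{\bf (F2)} For an abelian surface $B$, push-forward is a Hodge isometry
$T(B)(2)\simeq T(\Km(B))$. A projective $K3$ surface $X_o$ of Picard number
$19$ has a Nikulin involution whose resolved quotient $Z_o$ is the Kummer
surface of an abelian surface, and for which push-forward is a Hodge isometry
$T(X_o)(2)\simeq T(Z_o)$ \cite[Section 4 and Corollary 6.4]{Mo}.

\smallskip\noindent
{\bf (F3)} The period map of the universal deformation of a $K3$ surface is a
local isomorphism. An isomorphism of $K3$ surfaces is determined by its action
on $H^2$ \cite[Chapters 6 and 15]{H}.

\smallskip\noindent
{\bf (F4)} If a sum of $k>0$ disjoint smooth rational curves on a $K3$ surface
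is divisible by $2$ in integral cohomology, then $k=8$ or $16$ \cite{N}.

\section{Periods and the Schwarz lemma}

Put $Y=C\setminus S$. Fix a smooth fibre $X_o$, and let
$\Lambda=H^2(X_o,\Z)$ and $\Gamma=\pi_1(Y,o)$. An ample divisor on $X$ gives
a $\Gamma$-invariant class $\eta\in\Lambda$. The universal cover of $Y$ is
$\C$ or the unit disc $\Delta$. On it, $H^{2,0}$ is spanned by a holomorphic
function $\omega$ with values in $\Lambda_\C$, satisfying
$$(\omega,\eta)=(\omega,\omega)=0,\qquad h:=(\omega,\bar\omega)>0.$$

Take any point of the universal cover as origin, and scale $e=\omega(0)$ so
that $(e,\bar e)=1$. The real vectors orthogonal to $\eta$ and $e$ form a
negative definite space. We identify it with $\R^{19}$, so that on $\C^{19}$
the form is $-v\cdot w=-\sum v_iw_i$. Write $\omega=be+v+a\bar e$ with
$v\in\C^{19}$. Then $2ab=v\cdot v$, whence
$$0<h=|b|^2+|a|^2-|v|^2\le(|b|-|a|)^2 .$$
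By connectedness $|a|<|b|$ everywhere. Dividing by $b$, we may assume
\begin{equation}\label{bounded}
\omega=e+v+a\bar e,\qquad 2a=v\cdot v,\qquad |v|^2<1+|a|^2<2 .
\end{equation}
If the universal cover were $\C$, then $\omega$ would be constant by
Liouville's theorem. The monodromy would preserve the positive $3$-space
spanned by $\eta$, $\operatorname{Re}e$, $\operatorname{Im}e$, and would be
finite. Hence $Y=\Delta/\Gamma$.

Consider the following forms, which descend to $Y$:
$$\alpha=-\frac{i}{2\pi}\partial\bar\partial\log h,\qquad
\mu=-\frac{i}{\pi}\partial\bar\partial\log(1-|z|^2).$$
By (F1), $\int_Y\alpha=\deg f_*\omega_{X/C}$. Since $2\pi\mu$ is the
hyperbolic area form, Gauss--Bonnet gives $\int_Y\mu=\deg\Omega^1_C(\log S)$.
From $v(0)=0$ and $h=1+|a|^2-|v|^2$ we get
\begin{equation}\label{ratio}
\alpha=\tfrac12|v'(0)|^2\,\mu\qquad\text{at the origin.}
\end{equation}

\begin{lemma}\label{conic}
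If \eqref{I} is an equality, then after a rotation of $\Delta$
$$\omega(z)=e+zu+z^2\bar e,\qquad u\in\R^{19},\quad |u|^2=2.$$
\end{lemma}

\begin{proof}
Write $v=\sum_{n\ge1}c_nz^n$. By \eqref{bounded} and Parseval's formula,
$\sum|c_n|^2\le2$; this is the Schwarz lemma for the ball. As the origin was
arbitrary, \eqref{ratio} gives $\alpha\le\mu$ everywhere. The integrals
agree, so $\alpha=\mu$. Thus $|c_1|^2=2$ and $v=zu$ with $u=c_1$. Now
\eqref{bounded} says $2|z|^2<1+\frac14|u\cdot u|^2|z|^4$. Letting $|z|\to1$
gives $|u\cdot u|\ge2=|u|^2$. So $u$ is a multiple of a real vector, and a
rotation makes it real.
\end{proof}

The next lemma is needed only for Theorem \ref{second}.

\begin{lemma}\label{line}
Under the hypotheses of Theorem \ref{second}, we have $\omega(z)=e+zu$ with
$u\in\C^{19}$, $u\cdot u=0$ and $|u|=1$.
\end{lemma}

\begin{proof}
The iterated Kodaira--Spencer map is given by
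$(\omega'',\omega)=-(\omega',\omega')$. Its vanishing shows that $v'(0)$ is a
multiple of a unit vector $u$ with $u\cdot u=0$. Write $v=pu+q\bar u+w$ with
$w$ orthogonal to $u$ and $\bar u$. Then $a-pq=\frac12w\cdot w$, and
$\kappa:=\frac12(|a|+|pq|)<1$ by \eqref{bounded}. Hence
$|a|^2-|pq|^2\le\kappa|w|^2$, that is,
\begin{equation}\label{bidisc}
0<h\le(1-|p|^2)(1-|q|^2)-(1-\kappa)|w|^2 .
\end{equation}
By connectedness $|p|,|q|<1$. The Schwarz lemma gives $|v'(0)|=|p'(0)|\le1$,
so $\alpha\le\mu/2$ everywhere. The integrals agree, so $\alpha=\mu/2$, and
$p=z$ after adjusting the phase of $u$. The function $\log h-\log(1-|z|^2)$
is now harmonic, nonpositive, and zero at the origin. It therefore vanishes,
and \eqref{bidisc} forces $q=0$ and $w=0$, hence $a=0$.
\end{proof}

\section{Splitting over $\Q$}

In the situation of either lemma, let $P\subset\Lambda_\C$ be the span of the
values of $\omega$, and let $W$ be the real space with $W_\C=P+\bar P$. Both
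are $\Gamma$-stable. The signature of $W$ is $(2,1)$ in the first case and
$(2,2)$ in the second. Put
$$T=W\cap\Lambda,\qquad M=W^\perp\cap\Lambda .$$
By a \emph{cusp element} of $\Gamma$ we mean a conjugate of a small loop
around a cusp. A normal subgroup of finite index containing all cusp elements
defines an \'etale cover of the complete curve $C$.

\begin{lemma}\label{rational}
We have $W=T_\R$, and $T$ contains a nonzero isotropic vector. The group
$\Gamma$ acts on $M$ through a finite group, and the cusp elements act on $M$
trivially. For a smooth fibre $X_t$ we have $M\subset\NS(X_t)$, with equality
outside a countable set.
\end{lemma}

\begin{proof}
The space $W^\perp$ is the orthogonal sum of $\R\eta$ and a negative definite
space, so $\Gamma$ acts on it through a compact group. A cusp element
$\gamma$ is unipotent, hence trivial on $W^\perp$. Therefore
$0\ne(\gamma-1)\Lambda\subset T$.

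By Section 1, $\omega$ extends to a $\Gamma$-equivariant Veronese embedding
$\PP^1\to\PP(P)$, of degree $2$ or $1$. The Fuchsian group $\Gamma$ has finite
covolume, so it is Zariski dense in $PGL_2(\C)$, and $P$ is irreducible. Thus
$P$ is the sum of the spaces $(\gamma-1)P$ over all cusp elements $\gamma$. It
follows that the groups $(\gamma-1)\Lambda$ span $W$. So $T$ and $M$ are
lattices in $W$ and $W^\perp$, and the action on $M$ is finite.

The kernel and the image of $\gamma-1$ on $\Lambda$ are orthogonal, and they
meet nontrivially because $\gamma-1$ is nilpotent and nonzero. This gives the
isotropic vector. Finally, for $x\in\Lambda$ the polynomial $(x,\omega(z))$
vanishes identically if and only if $x\in M$. The last assertion follows from
the Lefschetz theorem on $(1,1)$-classes.
\end{proof}

\section{Modular families from a single abelian surface}

In this section \eqref{I} is an equality. Choose the base point $o$ so that
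$\NS(X_o)=M$ and $T(X_o)=T$. Then (F2) provides a Nikulin involution $\iota_o$
of $X_o$, an abelian surface $A_o$ and an isomorphism $\phi:Z_o\to\Km(A_o)$.
Through $\phi$ and the two push-forward maps we identify $T$ with $T(A_o)$, as
lattices and as Hodge structures. Let $L=H^1(A_o,\Z)$. Thus $T$ is a primitive
sublattice of each of the unimodular lattices $\Lambda$ and $\wedge^2L$.

\begin{lemma}\label{square}
The surface $A_o$ is isogenous to the square of an elliptic curve $E_o$.
\end{lemma}

\begin{proof}
The quadratic spaces $\wedge^2L_\Q=T_\Q\oplus\NS(A_o)_\Q$ and
$T_\Q\oplus T_\Q(-1)$ are both hyperbolic of dimension $6$. By Witt
cancellation and Lemma \ref{rational}, $\NS(A_o)$ contains a nonzero class of
square zero. This class is a degenerate alternating form of type $(1,1)$, and
its kernel defines an elliptic curve in $A_o$. So $A_o$ is isogenous to a
product of two elliptic curves. They are isogenous to each other, because
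$A_o$ has Picard number $3$.
\end{proof}

With $V=H^1(E_o,\Q)$ we obtain $L_\Q=V\oplus V$ and an orthogonal
decomposition
$$\wedge^2L_\Q=\Sym^2V\oplus(\wedge^2V)^{\oplus3}=T_\Q\oplus\NS(A_o)_\Q .$$
The group $SL(V)$ acts on $L_\Q$ diagonally, and hence trivially on
$\NS(A_o)_\Q$.

\begin{lemma}\label{lift}
There are a normal subgroup $\Gamma'\subset\Gamma$ of finite index, containing
the cusp elements and acting trivially on $M$, and a homomorphism
$\Gamma'\to SL(V)$ inducing the monodromy on $T_\Q=\Sym^2V$. The resulting
action of $\Gamma'$ preserves $L$. An element of $\Gamma'$ is trivial on
$L/2L$ if and only if it is trivial on $\Lambda/2\Lambda$.
\end{lemma}

\begin{proof}
The quotient of $O(T_\Q)=\{\pm1\}\times PGL(V)$ by the image of $SL(V)$ is
$\{\pm1\}\times\Q^*/\Q^{*2}$. It has exponent $2$, so the finitely generated
group $\Gamma$ has finite image in it. Unipotent elements of $O(T_\Q)$ are
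squares and have trivial image. Let $\Gamma'$ be the kernel of
$$\Gamma\longrightarrow O(M)\times\{\pm1\}\times\Q^*/\Q^{*2}.$$
Since $S\neq\emptyset$, this group is free, so its action on $T_\Q$ lifts to
$SL(V)$.

By unimodularity, both $\Lambda$ and $\wedge^2L$ project orthogonally onto the
dual lattice $T^*$. In both, an element $\gamma\in\Gamma'$ acts trivially on
$T^\perp$. Hence
\begin{equation}\label{key}
(\gamma-1)(\wedge^2L)=(\gamma-1)T^*=(\gamma-1)\Lambda\subset T .
\end{equation}
In particular $\Gamma'$ preserves $\wedge^2L$, so
$\wedge^2(\gamma L)=\wedge^2L$. Choose a basis $e_1,\dots,e_4$ of $L$ and
positive rationals $d_i$ such that the $d_ie_i$ form a basis of $\gamma L$.
Then $d_id_j=1$ for all $i\ne j$. So all $d_i=1$, and $\gamma L=L$.

By \eqref{key}, $\gamma$ is trivial on $\Lambda/2\Lambda$ if and only if it is
trivial on $\wedge^2(L/2L)$. In that case it preserves every plane of the
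$\F_2$-space $L/2L$, hence every line, and is trivial on $L/2L$. The converse
is clear.
\end{proof}

Let $\sigma:C'\to C$ be the \'etale cover defined by $\Gamma'$, so that
$Y'=\Delta/\Gamma'$. We write $o$ also for the base points of covers of $Y$.

\begin{lemma}\label{modular}
There are a family $E\to Y'$ as in Theorem \ref{main} {\rm b)} and a family
$A\to Y'$ isogenous to $E\times_{Y'}E$. The fibre of $A$ at $o$ is $A_o$, its
monodromy is the action on $L$ just defined, and its $H^{2,0}$ is spanned by
$\omega(z)\in T_\C$.
\end{lemma}

\begin{proof}
By Lemma \ref{conic}, $\omega$ maps $\PP^1$ isomorphically onto the conic of
isotropic lines in $T_\C$, and maps the circle $|z|=1$ onto its real points.
This conic is also the isomorphic image of $\PP(V_\C)$ under
$\ell\mapsto\ell^2$. Write $\C\omega(z)=\ell(z)^2$. Then $\ell$ is a
$\Gamma'$-equivariant isomorphism from $\Delta$ onto a component of
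$\PP(V_\C)\setminus\PP(V_\R)$, with value $H^{1,0}(E_o)$ at $o$.

The subspaces $\ell(z)$ and $\ell(z)\oplus\ell(z)$ define polarizable
variations of Hodge structure of weight one over $Y'$, on the
$\Gamma'$-stable lattices $V_\Z=L\cap(V\oplus0)$ and $L$. Let $E$ and $A$ be
the corresponding abelian schemes \cite[4.4.3]{De}. The isogeny comes from
$L_\Q=V\oplus V$. In a suitably oriented basis of $V_\Z$, the period map of
$E$ is the isomorphism $\ell:\Delta\to\sH$. Dividing by $\Gamma'$ gives b).
\end{proof}

\section{Nikulin involutions in families}

\begin{lemma}\label{spread}
Let $K,K'\to U$ be smooth projective families of $K3$ surfaces over a smooth
connected curve, and let $\psi:K_o\to K'_o$ be an isomorphism. Suppose that
$\psi^*$ commutes with the monodromy on $H^2$ and that its parallel transports
respect $H^{2,0}$. Then $\psi$ extends to an isomorphism over a Zariski open
neighbourhood of $o$.
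\end{lemma}

\begin{proof}
By (F3), near $o$ the two families are induced from the universal deformation
of $K_o$ by the same map. So $\psi$ extends to a holomorphic section, over a
disc, of the scheme $\operatorname{Isom}_U(K,K')$. Let $I$ be a reduced
irreducible component of this scheme containing the section; it is
quasi-projective. The action on $H^2$ is locally constant on $I$, so a point
of $I$ over $t$ induces the transport of $\psi^*$ to $t$. This transport is
single-valued, so $I\to U$ is injective by (F3). It is also dominant, hence an
open immersion by Zariski's main theorem.
\end{proof}

\begin{lemma}\label{eight}
Let $Z\to U$ be the resolved quotient of a smooth family of $K3$ surfaces
$K\to U$ by a Nikulin involution. If $\gamma\in\pi_1(U,o)$ acts trivially on
$H^2(K_o,\F_2)$, then it fixes each exceptional curve $N_1,\dots,N_8$ of $Z_o$.
\end{lemma}

\begin{proof}
Let $\pi$ be the double cover of $Z_o$ by the blow-up of $K_o$ at the fixed
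points, and let $F_i$ be the $(-1)$-curve over $N_i$. For $y\in H^2(Z_o,\Z)$
we have $\pi^*y=x-\sum(y,N_i)F_i$ with $x\in H^2(K_o,\Z)$. Pushing forward,
$$2y=\pi_*x-\sum(y,N_i)N_i .$$
So $\gamma$ fixes $\sum(y,N_i)N_i$ modulo $2$. By (F4), the only possible
relation among the $N_i$ modulo $2$ is $\sum N_i=0$. Given $j\neq k$,
Poincar\'e duality therefore provides $y$ with $(y,N_i)$ odd exactly for
$i=j,k$. Thus $\gamma$ fixes $N_j+N_k$ modulo $2$, and by (F4) it preserves
the set $\{N_j,N_k\}$. A permutation of eight objects preserving every pair is
trivial.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Part a) is contained in Lemma \ref{rational}, and part b) in Lemma
\ref{modular}.

Since $\iota_o$ fixes the $2$-form, $\iota_o^*$ is the identity on $T$ and
preserves $M$. It therefore fixes every $\omega(z)$ and commutes with
$\Gamma'$, which is trivial on $M$. By Lemma \ref{spread}, $\iota_o$ extends
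over a Zariski open neighbourhood $C^0$ of $o$ in $Y'$. By (F3) the extension
is a Nikulin involution on each fibre. Let $Z\to C^0$ be the resolved quotient
and let $U$ be the preimage of $C^0$ in $Y''$.

We apply Lemma \ref{spread} again, to $\phi:Z_o\to\Km(A_o)$ over $U$. The
rational cohomology of each surface contains a copy of $T_\Q$, and $\phi^*$
matches the two copies. On them the two families have the same monodromy and
the same periods $\omega(z)$, by Lemma \ref{modular}. It remains to see that
$\pi_1(U,o)$ acts trivially on both orthogonal complements. For $\Km(A_o)$ the
complement is spanned by the image of $\NS(A_o)$ and by the sixteen curves
indexed by $A_o[2]$, and all these classes are fixed. For $Z_o$ it is spanned
by the image of $M$ and by the $N_i$, which are fixed by Lemmas \ref{lift} and
\ref{eight}. Thus, after shrinking $C^0$, we have $Z\simeq\Km(A)$ over $U$.
This proves c) and the first assertion of d).

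A loop around a cusp of $C'$ acts on $L$ as $\pm(1+n)$ with $n^2=0$. Its
square $1+2n$ is trivial modulo $2$, so the ramification index is at most $2$.
The last assertion of d) follows from that of Lemma \ref{lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Here $M$ has rank $18$, so Lemma \ref{rational} gives the bound on the Picard
number. By Lemma \ref{line}, the Hermitian form $(x,\bar y)$ on $P$ has
signature $(1,1)$, and $\omega$ identifies $\Delta$ with the set of positive
lines in $P$. Choose a basis of $P$ in which this set is $\sH$ and the unitary
group is $U(1)\cdot SL_2(\R)$. We identify $P$ with $W$, as real
representations of $\Gamma$, by $x\mapsto x+\bar x$.

Let $R\subset\End(T_\Q)$ be the $\Q$-algebra generated by the cusp elements.
These are unipotent elements of $SL_2(\R)$, and they have no common nonzero
fixed vector because $P$ is irreducible. Hence $R_\R=M_2(\R)$. As $R$ contains
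nonzero nilpotents, $R\simeq M_2(\Q)$. After a real change of basis of positive
determinant, we may assume that $R=M_2(\Q)$ and that the order $R\cap\End(T)$
lies in $M_2(\Z)$.

The group $\Gamma$ acts by conjugation on the commutant $R'$ of $R$ in
$\End(T_\Q)$. It acts through the compact group $U(1)/\pm1$ and preserves the
lattice $R'\cap\End(T)$, so this action is finite. Let $\Gamma'$ be the
subgroup acting trivially on $R'$ and on $M$. It is normal of finite index and
contains the cusp elements, so it defines an \'etale cover $C'\to C$. By the
double commutant theorem, $\Gamma'$ acts on $T$ through
$$\tau:\Gamma'\to M_2(\Z)\cap\bigl(U(1)\cdot SL_2(\R)\bigr)=SL_2(\Z).$$
The $M_2(\Q)$-module $T_\Q$ has dimension $4$, so it is $\Q^2\otimes\tau$.
Finally, $\omega$ induces $\Delta/\Gamma'\simeq\sH/\tau\Gamma'$.
\end{proof}

\section{Ramification at the cusps}

This section proves Proposition \ref{example} and is not used above. Let
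$\sE\to\PP^1$ be the rational elliptic surface of the Hesse pencil. Its Hodge
bundle has degree $1$, and its singular fibres are four fibres of type $I_3$,
over a set $S$. Let
$$\sA\subset\sE\times_{\PP^1}\sE\times_{\PP^1}\sE$$
be the closure of the locus $p_1+p_2+p_3=0$ over $\PP^1\setminus S$. The group
$G=\Z/3$ permutes the factors cyclically. Let $X$ be the blow-up of $\sA/G$
along its reduced singular locus. The general fibre of $\sA/G$ is the
classical $K3$ surface with nine $A_2$ points \cite{B}, and the degenerations
of $\sA$ are a case of Mumford's construction \cite{Mu}.

\begin{lemma}
The family $f:X\to\PP^1$ is a semi-stable family of $K3$ surfaces, smooth
outside $S$, and $\deg f_*\omega_{X/\PP^1}=2=\deg\Omega^1_{\PP^1}(\log S)$.
\end{lemma}

\begin{proof}
Near a point of $S$, the surface $\sE$ is the Tate curve $\C^*/t^{3\Z}$ for a
local parameter $t$. It has charts $uv=t$ indexed by $n\in\Z/3$, in which the
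coordinate of $\C^*$ is $t^nu$. In a product of three charts, a branch of
$\sA$ is the closure of
$$u_1u_2u_3=t^m,\qquad v_1v_2v_3=t^{3-m},\qquad t\neq0,$$
where $m+n_1+n_2+n_3\equiv0\pmod3$. Only $0\le m\le3$ occurs near a point with
$t=0$. For $m=0$ and $m=3$ we get disjoint pieces, smooth over the base. For
$m=1$ we get $v_1=u_2u_3$, $v_2=u_1u_3$, $v_3=u_1u_2$. So the $u_i$ are
coordinates on $\sA$, and $t=u_1u_2u_3$. The case $m=2$ is symmetric. Hence
$\sA$ is smooth, with reduced normal crossing fibres.

At a fixed point $(p,p,p)$ of $G$ over $S$ we may take $n_1=n_2=n_3$, so $m=0$
or $3$. Thus $\sA\to\PP^1$ is smooth at all fixed points, and $G$ acts on the
relative tangent space by its two nontrivial characters. There $\sA/G$ is
locally the product of an $A_2$ singularity with the base, and the blow-up
resolves it fibre by fibre. Elsewhere $G$ acts freely. So $X$ is smooth and
projective, with reduced normal crossing fibres.

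The components of the fibres are also smooth. Indeed, those of $\sA$ are
labelled by the triples in $(\Z/3)^3$ with sum zero. The labels of two branches
through a point differ by a permutation of $(1,-1,0)$, while $G$ changes a
label by a multiple of $(1,1,1)$. Finally
$H^{2,0}(X_t)=H^{1,0}(\sE_t)^{\otimes2}$, so the degree is $2$ by (F1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
Let $o\in\PP^1$ be very general and let $\gamma$ be a loop around a point of
$S$. Since the fibre of $\sE$ there is of type $I_3$, there is
$\epsilon\in H^1(\sE_o,\Z)$ with $(\gamma\epsilon,\epsilon)=\pm3$. The class
$x=p_1^*\epsilon\cup p_2^*\epsilon$ on $\sA_o\simeq\sE_o\times\sE_o$ is
transcendental and $G$-invariant, and $(\gamma x,x)=-9$. Push-forward to $X_o$
multiplies the form on invariant classes by $3$. We obtain
$$\xi\in T(X_o)\quad\text{with}\quad(\gamma\xi,\xi)=-27 .$$
As $(\xi,\xi)$ is even, the unipotent monodromy $\gamma$ is nontrivial. So $S$
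is the set of cusps, and \eqref{I} is an equality.

Suppose that, over some $C^0$, the resolved quotient $Z$ by a Nikulin
involution is isomorphic to $\Km(B)$. We may take $o$ and $\gamma$ in $C^0$.
Push-forward from $T(X_o)$ to $T(Z_o)$ doubles the form, and
$T(Z_o)=T(B_o)(2)$ by (F2), both compatibly with monodromy. So $\xi$ yields
\begin{equation}\label{odd}
y\in H^2(B_o,\Z)\quad\text{with}\quad(\gamma y,y)=-27 .
\end{equation}

We compute the trace of $\gamma$ on $H^2(Z_o,\Q)$ in two ways. It permutes the
eight exceptional curves, and it is unipotent on their $14$-dimensional
orthogonal complement, which comes from $X_o$. So its eigenvalues are roots of
unity and its trace is at least $14$. On the other hand,
$$H^2(Z_o,\Q)=H^2(B_o,\Q)\oplus\Q^{B_o[2]},$$
and the first summand contributes at most $6$. Hence $\gamma$ fixes at least
$8$ of the $16$ points of $B_o[2]$.

It follows that $\gamma$ acts on $H^1(B_o,\F_2)$ as the identity or as a
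transvection. In the second case choose a basis with $\gamma e_1=e_1+e_2$ and
$\gamma e_i=e_i$ for $i>1$, and write
$y\equiv\sum_{i<j}y_{ij}\,e_i\wedge e_j$ modulo $2$. Then
$$(\gamma y-y,y)\equiv(y_{13}\,e_2\wedge e_3+y_{14}\,e_2\wedge e_4,\ y)
\equiv2y_{13}y_{14}\equiv0 .$$
In both cases $(\gamma y,y)\equiv(y,y)\equiv0\pmod2$, contradicting
\eqref{odd}.
\end{proof}

\end{document}
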